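\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\pre{\preccurlyeq}
\DeclareMathOperator{\car}{car}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{On parabolic closures of subgroups\\ in Artin--Tits groups of spherical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every subgroup of an Artin--Tits group of spherical type has an element whose parabolic closure contains the whole subgroup. Equivalently, a subgroup covered by a family of parabolic subgroups, finite or not, lies in a single member of the family. The theorem of Cumplido, Gebhardt, Gonz\'alez-Meneses and Wiest on intersections of parabolic subgroups is the case in which the subgroup is such an intersection.

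The proof is a ping-pong argument, in which certain functions on the Garside lattice replace intersection numbers with measured laminations.
\end{abstract}

\section{Introduction}

Much of what is known about subgroups of braid groups is proved by looking at the parts of the punctured disc on which their elements are supported. A general Artin--Tits group $A_S$ of spherical type comes with no such surface. The role of subdiscs is then played by the \emph{parabolic subgroups}, the conjugates of the subgroups $A_X$ generated by subsets $X\subseteq S$.

Cumplido, Gebhardt, Gonz\'alez-Meneses and Wiest \cite{CGGW} proved that each $\alpha\in A_S$ lies in a smallest parabolic subgroup $P_\alpha$, its \emph{parabolic closure}, and that intersections of parabolic subgroups are parabolic. The latter theorem was extended to several other families (see for instance \cite{MW,CMV}), and recently to all Artin--Tits groups \cite{OAI}. It implies that every subgroup $H$ lies in a smallest parabolic subgroup $P_H$, which is the join of the closures of at most $|S|$ elements of $H$. We will see that in spherical type one element is always enough.

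\begin{theorem}\label{T:main}
Let $A_S$ be an Artin--Tits group of spherical type, and let $H$ be any subgroup of $A_S$. There is $\alpha\in H$ such that $H\subseteq P_\alpha$, that is, $P_H=P_\alpha$.
\end{theorem}

If $H$ is an intersection of parabolic subgroups, then $P_\alpha\subseteq H$, so $H=P_\alpha$ and one recovers the intersection theorem. This is how that theorem is proved in \cite{CGGW}, but the argument there needs $H$ to contain the Garside elements of the closures of its elements. An arbitrary subgroup need not contain any conjugate of a non-trivial positive element.

Theorem~\ref{T:main} has an equivalent form concerning unions.

\begin{corollary}\label{C:union}
Let $A_S$ be of spherical type, and let $\mathcal F$ be any family of parabolic subgroups. A subgroup contained in the union of $\mathcal F$ is contained in one member of $\mathcal F$.
\end{corollary}

\begin{corollary}\label{C:local}
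Let $A_S$ be of spherical type, and let $H$ be a subgroup.
\begin{enumerate}[\quad\upshape(a)]
\item If each element of $H$ is conjugate into $A_X$, then $H$ is conjugate into $A_X$.
\item If each element of $H$ fixes a vertex of the spherical Deligne complex of $A_S$, then $H$ fixes a vertex.
\end{enumerate}
\end{corollary}

These statements do not follow formally from the intersection property. That property also holds in finite Coxeter groups, yet the normal subgroup of order four of the symmetric group on four letters is covered by three proper parabolic subgroups and is contained in none.

For braid groups, results of this kind come from Nielsen--Thurston theory, through the work of Ivanov \cite{Iva} (see also \cite{Man}). There are analogues for graph products, due to Minasyan and Osin \cite{MO}, and, up to finite index, for Coxeter groups, due to Caprace and Fujiwara \cite{CF}. Corollary~\ref{C:local}(b) is a fixed point property of the kind studied by Haettel and Osajda \cite{HO}.

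Our proof imitates the classical ping-pong with stable and unstable laminations \cite{Iva}, and it builds on the results of \cite{CGGW}. In Sections~\ref{S:flats} and~\ref{S:heights} we construct algebraic substitutes for laminations and intersection numbers. In Section~\ref{S:large} we use the Lawrence--Krammer representation to find pairs that behave like the two laminations of a partial pseudo-Anosov braid. The theorem is proved in Section~\ref{S:proof} and its corollaries in Section~\ref{S:unions}, where it is also extended to Euclidean braid groups. We do not obtain it for arbitrary Artin--Tits groups.

\section{Results on parabolic subgroups and linear representations}\label{S:known}

Throughout, $A_S$ has spherical type, $\Delta_X$ is the Garside element of $A_X$, and $\Delta=\Delta_S$. The group $A_S$ is torsion-free, and it is a lattice for the prefix order $\pre$, with operations $\wedge$ and $\vee$ \cite{BS,Del}. This order is preserved by left multiplication and by right multiplication by $\Delta$. Its intervals are finite, so every nonempty set which is bounded below has a meet. As usual, $\inf(x)$ is the largest $j$ with $\Delta^j\pre x$.

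Let $\dist(x,y)$ be the least $j\geq0$ with $x\Delta^{-j}\pre y\pre x\Delta^j$. This is a left-invariant metric with finite balls. Moving $x$ and $y$ by at most $j$ moves $x\wedge y$ and $x\vee y$ by at most $j$.

\begin{theorem}\label{T:known}
\begin{enumerate}[\quad\upshape(a)]
\item Parabolic subgroups are closed under arbitrary intersections, and they form a lattice whose chains have bounded length.
\item $P_{\alpha^m}=P_\alpha$ for $m\neq0$. So parabolic subgroups are closed under roots.
\item If $\alpha$ is positive and involves exactly the letters of $X$, then $P_\alpha=A_X$.
\item A parabolic subgroup of $A_S$ contained in $A_X$ is parabolic in $A_X$.
\item For $P=xA_Xx^{-1}$, the element $\zeta_P=x\Delta_X^2x^{-1}$ depends only on $P$, and its centralizer is the normalizer of $P$.
\item If $A_X$ and $A_Y$ are irreducible and $\Delta_X^2$ commutes with $\Delta_Y^2$, then $X\subseteq Y$, or $Y\subseteq X$, or $A_X$ and $A_Y$ commute elementwise.
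\end{enumerate}
\end{theorem}

Item (d) is in \cite{BP}. The others are, in order, Sections 9 and 10, Theorem~8.2, Proposition~6.8, Lemma~2.1, and Theorem~2.2 together with Lemma~4.6 of \cite{CGGW}. We write $P\vee Q$ for the join of two parabolic subgroups. We will often use that whatever commutes with $g$ normalizes $P_g$, and hence commutes with $\zeta_{P_g}$. In particular, if $g$ and $h$ commute, so do $\zeta_{P_g}$ and $\zeta_{P_h}$.

Let $G$ be the \emph{pure} subgroup of $A_S$, the kernel of the map onto the Coxeter group. It has finite index and contains every $\zeta_P$. Let $v$ be the $t$-adic valuation on an algebraic closure of $\Q(q)((t))$. The valuation of a matrix is the least valuation of its entries.

\begin{proposition}\label{P:rep}
There is a representation $R\colon A_S\to GL_N(\Q[q^{\pm1},t^{\pm1}])$ with the following properties.
\begin{enumerate}[\quad\upshape(a)]
\item $v(R(x))=\inf(x)$ for all $x\in A_S$. In particular $R$ is faithful.
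\item For $g\in G$, setting $q=1$ turns $R(g)$ into a diagonal matrix whose diagonal entries are powers of $t$.
\item The characteristic polynomial of $R(\Delta_X^2)$ factors over $\Q(q,t)$ as $f_0f_2$, where all roots of $f_j$ have valuation $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
In types $A$, $D$ and $E$ take the generalized Lawrence--Krammer representation \cite{Kra,CW,Dig}, with $q$ the parameter called $r$ in \cite{CW}. It has a basis $(x_\rho)$ indexed by the positive roots. A generator $s$ acts as $\tau_s+tT_s$, where $\tau_s$ and $T_s$ do not involve $t$, the image of $T_s$ is spanned by the vector $x_s$ of the simple root, and $\tau_sx_\rho$ is a combination of $x_\rho$ and $x_{s\rho}$ (it is zero if $x_\rho=x_s$). At $q=1$, the generator $s$ multiplies $x_s$ by $t$ and permutes the other basis vectors as the reflection $s$ permutes the roots. This gives (b). The matrix $t^{-1}R(\Delta)$ does not involve $t$, and $R(x)\not\equiv0 \pmod t$ when $x$ is positive and not divisible by $\Delta$; see \cite[Theorem~6.1]{Kra} and \cite[Sections 4 and 5]{CW}. This gives (a).

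The span $V_X$ of the $x_\rho$ with $\rho$ supported on $X$ is $A_X$-invariant, and the action on the quotient does not involve $t$. So the eigenvalues of $R(\Delta_X^2)$ on the quotient have valuation $0$. On $V_X$ their valuations add up to $v(\det R(\Delta_X^2))=2\dim V_X$, and each is at most $2$ by (a) applied to $\Delta_X^{-2}$. This gives (c).

For products of these types take direct sums. Any other group of spherical type embeds in such a product by an LCM-homomorphism \cite{Cri}. It sends generators to products of commuting generators, each $\Delta_X$ to some $\Delta_{X'}$, and the Garside element to the Garside element. It preserves least common multiples, hence infima, so we can compose with it.
\end{proof}

The valuations of the eigenvalues of $R(g)$ will be called the \emph{slopes} of $g$. For $g\in G$, let $\omega(g)$ be the largest absolute value of an exponent of $t$ in (b). Note that $\omega(gb)=\omega(g)$ for $b\in[G,G]$.

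We need two elementary facts from linear algebra. First, the entries of a finitely generated abelian group of unipotent matrices are polynomials in integer variables, so they have valuations bounded below. Hence, on a generalized eigenspace of slope $\lambda$, the matrix $R(g)^n$ changes valuations by $n\lambda+O(1)$, for $n\in\Z$. Second, let $M$ be a matrix over a field of characteristic zero whose distinct eigenvalues have distinct $\ell$-th powers. By the Chinese remainder theorem,
\begin{equation}\label{E:poly}
M^i \text{ is a polynomial in } M^\ell \text{ for all large } i,
\end{equation}
and this holds for all $i$ if $M$ is invertible.

The next lemma also follows from Marin's theorem that $G$ is bi-orderable \cite{Mar}.

\begin{lemma}\label{L:roots}
If $g\in G$ and $\ell\neq0$, then $g$ and $g^\ell$ have the same centralizer.
\end{lemma}

\begin{proof}
The eigenvalues of $R(g)$ specialize at $q=1$ to powers of $t$, so no quotient of two of them is a non-trivial root of unity. Thus $R(g)$ is a polynomial in $R(g^\ell)$.
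\end{proof}

\section{Maximal abelian subgroups of the pure subgroup}\label{S:flats}

A \emph{flat} will be a maximal abelian subgroup of $G$. Every commuting subset of $G$ lies in a flat, and a flat containing $g$ contains $\zeta_{P_g}$. Abelian subgroups of Garside groups were studied in \cite{LL}. We need to know how a flat sits in the lattice.

\begin{proposition}\label{P:flat}
Let $B$ be a flat. There are homomorphisms $\chi_1,\dots,\chi_d\colon B\to\Q$, called \emph{coordinates}, which identify $B$ with a discrete cocompact subgroup of $\R^d$ and satisfy the following, with constants depending only on $B$.
\begin{enumerate}[\quad\upshape(a)]
\item On each common generalized eigenspace of $R(B)$ the slope is a fixed convex combination of the $\chi_i$, and each $\chi_i$ is the slope on one of these spaces.
\item $\inf(g)=\min_i\chi_i(g)+O(1)$ for $g\in B$, and $\chi_i(\Delta^2)=2$.
\item For $a\in\R^d$ let $[a]$ be an element of $B$ nearest to $a$. Then $[a]\wedge[b]$ and $[a]\vee[b]$ are at bounded distance from $[\min(a,b)]$ and $[\max(a,b)]$, respectively.
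\end{enumerate}
\end{proposition}

\begin{proof}
The slope on a common generalized eigenspace is a homomorphism $\chi\colon B\to\frac1{N!}\Z$ with $\chi(\Delta^2)=2$. An element killed by every $\chi$ has bounded powers by Proposition~\ref{P:rep}(a), so it is trivial. Hence $B$ is free abelian of some finite rank $d$, and
\begin{equation}\label{E:inf}
\inf(g)=\min_\chi\chi(g)+O(1).
\end{equation}

Choose generators $b_1,\dots,b_d$ of $B$, and let $Y$ be the set of $x\in A_S$ with $\dist(x,b_jx)\leq\dist(1,b_j)$ for all $j$. It contains $B$ and is closed under $\wedge$ and $\vee$. On $Y$, the elements $x^{-1}b_jx$ and the coset $Gx$ take finitely many values. If they all agree for $x$ and $y$, then $yx^{-1}$ is pure and centralizes $B$, so it lies in $B$. Therefore $Y$ lies within bounded distance of $B$.

Order $B\otimes\R$ by the cone on which all $\chi$ are non-negative. This is a pointed rational polyhedral cone with $\Delta^2$ in its interior. By \eqref{E:inf}, an element of $B$ close to $g\vee h$ is a least upper bound of $g$ and $h$ up to a bounded error, and likewise for $g\wedge h$. Applying this to $g^k$ and $h^k$, dividing by $k$ and passing to a limit, we find a true least upper bound of $g$ and $h$. It is rational, being the vertex of a rational polyhedron. So $B\otimes\Q$ is a vector lattice. Generators of distinct extremal rays have meet zero, so they are linearly independent, and the cone is simplicial.

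Let $\chi_1,\dots,\chi_d$ be those $\chi$ which define its facets. Every other $\chi$ is a non-negative combination of them, and evaluation at $\Delta^2$ shows that the combination is convex. This proves (a) and (b), and (c) is the statement about bounded errors made above.
\end{proof}

\begin{lemma}\label{L:indep}
Let $g_1,\dots,g_m\in G$ commute pairwise. The set of vectors $(\chi_i(g_1),\dots,\chi_i(g_m))$ is the same in every flat containing these elements.
\end{lemma}

\begin{proof}
For $p\in\Q^m$, Proposition~\ref{P:flat} gives
$$\min_i\max_j|\chi_i(g_j)-p_j|=\lim_k\frac1k\inf\Big(\bigvee_{j,\pm}\big(g_j^k\Delta^{-kp_j}\big)^{\pm1}\Big),$$
where $k\to\infty$ with all $kp_j$ even integers. The left side vanishes exactly when $p$ is in the set, and the right side does not involve the flat.
\end{proof}

\begin{definition}
The \emph{carrier} of an element $g$ of a flat is $\car g=\{i:\chi_i(g)\neq0\}$. An element of $G$ is \emph{ascending} if its coordinates are non-negative. Two ascending elements are \emph{disjoint}, written $u\perp w$, if they commute and their carriers are disjoint. An \emph{indicator} is an element $e\in G$ whose coordinates lie in $\{0,2k\}$ for some integer $k\geq1$; we then put $\bar e=e^{-1}\Delta^{2k}$ (with $k=1$ if $e=1$). An \emph{atom} of a flat is an indicator whose carrier in that flat has one element.
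\end{definition}

By Lemma~\ref{L:indep}, being ascending or an indicator, and relations of inclusion or disjointness between carriers of commuting elements, do not depend on the flat. Every set of coordinates of a flat is the carrier of an indicator.

Pure elements conjugate to positive ones are ascending. Conversely, let $x$ be the meet of all ascending elements of a flat $B$, which exists by Proposition~\ref{P:flat}(b). Then $x\pre ux$ for each ascending $u\in B$. So \emph{the ascending elements of a flat can be conjugated simultaneously to positive elements}.

\begin{lemma}\label{L:carrier}
Let $P$ be a parabolic subgroup. The coordinates of $\zeta_P$ lie in $\{0,2\}$. An element $g\in G$ commuting with $\zeta_P$ belongs to $P$ if and only if $\car g\subseteq\car\zeta_P$.
\end{lemma}

\begin{proof}
The first claim follows from Propositions~\ref{P:rep}(c) and~\ref{P:flat}(a). The inclusion of carriers means that $\zeta_P^Lg$ and $\zeta_P^Lg^{-1}$ are ascending for large $L$, which holds if $g\in P$. Conversely, assume the inclusion, and conjugate so that these two elements and $\zeta_P$ are positive. Then $P=P_{\zeta_P}$ is standard by Theorem~\ref{T:known}(c). The two positive elements have product $\zeta_P^{2L}$, so they involve only letters of $P$, and $g\in P$.
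\end{proof}

\begin{lemma}\label{L:noncrossing}
Let $P$ and $Q$ be parabolic subgroups such that $\zeta_P$ and $\zeta_Q$ commute.
\begin{enumerate}[\quad\upshape(a)]
\item If $Q=gPg^{-1}$ with $g\in G$, then $P=Q$.
\item If $P\vee Q=A_S$, then each irreducible factor of $A_S$ lies in $P$ or in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugating $\zeta_P$ and $\zeta_Q$ to positive elements, we may assume that $P=A_X$ and $Q=A_Y$. In case (a) these have the same image in the Coxeter group, so $X=Y$.

For (b), note first that an element $g\in G$ normalizing $A_X$ normalizes each irreducible factor $A_{X_1}$ of $A_X$. Indeed, $g\Delta_{X_1}^2g^{-1}\in A_X$ commutes with $\Delta_{X_1}^2$, and (a) applies. Using this twice, $\Delta_{X_1}^2$ commutes with $\Delta_{Y_1}^2$ for all components $X_1$ of $X$ and $Y_1$ of $Y$. Now $X\cup Y=S$. Suppose that a component $T$ of $S$ lies in neither $X$ nor $Y$. Take $X_1$ containing a letter of $T\setminus Y$. Some letter of $T\setminus X$ is adjacent to $X_1$; take $Y_1$ containing it. Then $X_1$ and $Y_1$ contradict Theorem~\ref{T:known}(f).
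\end{proof}

\section{Height functions}\label{S:heights}

\begin{definition}
A \emph{height function} is a map $\varphi\colon A_S\to\Z$ such that
$$\varphi(x\Delta)=\varphi(x)+1,\qquad \varphi(x\wedge y)=\min(\varphi(x),\varphi(y)).$$
An ascending element $u$ is \emph{neutral} for $\varphi$ if $\varphi(u^{-k})$ is bounded below for $k\geq0$.
\end{definition}

The infimum is a height function. If $\varphi$ is one, so is $\varphi^g(x)=\varphi(gx)$. Height functions are order-preserving and $1$-Lipschitz. Hence a sequence of height functions vanishing at $1$ has a subsequence converging pointwise to a height function.

\begin{lemma}\label{L:restriction}
Let $\varphi$ be a height function and $B$ a flat. There are $a_i\in\Z\cup\{\infty\}$, not all infinite, such that
$$\varphi(g)=\min_i\big(a_i+\chi_i(g)\big)+O(1)\qquad(g\in B),$$
with a constant depending only on $B$.
\end{lemma}

\begin{proof}
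Let $\mathbf 1=(1,\dots,1)$, and let $f_i$ be obtained from $\mathbf 1$ by replacing its $i$-th entry with $0$. Put $a_i=\sup_{M\geq0}\varphi([Mf_i])$, and note that $\varphi([Mf_i])$ is non-decreasing in $M$ up to a bounded error. For large $M$, Proposition~\ref{P:flat}(c) shows that $g$ is at bounded distance from $\bigwedge_i[\chi_i(g)\mathbf 1+Mf_i]$. Apply $\varphi$ and let $M\to\infty$.
\end{proof}

Write $O_B(\varphi)=\{i:a_i<\infty\}$. An ascending $u\in B$ is neutral for $\varphi$ if and only if $\car u$ misses $O_B(\varphi)$.

Here is the main example. Let $e\neq1$ be an indicator, and choose $y$ with $y\pre\bar ey$. The sequence $\inf(y^{-1}\bar e^{\,k}x)$ is non-decreasing in $k$, and it is bounded because $\bar e$ has a zero coordinate. Its limit $\varphi_e(x)$ is a height function, and $O_B(\varphi_e)=\car e$ in every flat $B$ containing $e$.

For a height function $\varphi$, let $\Pi_j(x)$ be the least element $y$ with $x\pre y$ and $\varphi(y)\geq j$. It exists because these elements are closed under $\wedge$. The map $\Pi_j$ is $1$-Lipschitz, and
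\begin{equation}\label{E:Pi}
\Pi_j(x')=x'\vee\Pi_j(x)\qquad\text{if } x\pre x'.
\end{equation}

The next proof uses the periodicity of a transport map, a technique going back to Gebhardt \cite{Geb}. The representation provides a uniform bound on the period.

\begin{proposition}\label{P:invariance}
Every ascending element $u$ has a power $u^k$, $k\geq1$, such that $\varphi^{u^k}=\varphi$ for each height function $\varphi$ for which $u$ is neutral.
\end{proposition}

\begin{proof}
We may assume that $u$ is positive, so $M=R(u)$ has entries in $\Q(q)[t]$. Replace $u$ with a power so that no quotient of two distinct nonzero eigenvalues of $M \bmod t$ is a root of unity. We first show:
\begin{equation}\label{E:neat}
\text{if } p^{-1}u^\ell p \text{ is positive for some }\ell\geq1,\text{ then so is } p^{-1}u^ip \text{ for all large } i.
\end{equation}
The matrices $Z$ over $\Q(q)[t]$ with $v(R(p)^{-1}ZR(p))\geq0$ form a $\Q(q)$-algebra. It contains $M^\ell$, and all multiples of $t^a$ for some $a$. By \eqref{E:poly}, applied to $M$ acting on $(\Q(q)[t]/t^a)^N$, it contains $M^i$ for large $i$. Now \eqref{E:neat} follows from Proposition~\ref{P:rep}(a).

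Let $u$ be neutral for $\varphi$. The sequence $\varphi(u^{-L})$ is non-increasing and bounded. After translating $\varphi$ by a power of $u$ and adding a constant, we have $\varphi(u^{-L})=0$ for all $L\geq0$. Fix $j\geq0$ and put $p_L=u^L\,\Pi_j(u^{-L})$. Then $1\pre p_L\pre\Delta^j$, and \eqref{E:Pi} gives $p_L=\Phi(p_{L+1})$, where $\Phi(p)=1\vee u^{-1}p$.

The map $\Phi$ is an order-preserving self-map of the finite interval $[1,\Delta^j]$, and $\Phi^i(p)=1\vee u^{-i}p$. The element $p=p_1$ lies in the image of every iterate, so $\Phi^\ell(p)=p$ for some $\ell\geq1$. In particular $u^{-\ell}p\pre p$. By \eqref{E:neat}, $\Phi^i(p)\pre p$ for all large $i$. Taking $i\equiv1\pmod\ell$ gives $\Phi(p)\pre p$, so $p=\Phi^\ell(p)\pre\dots\pre\Phi(p)\pre p$. Therefore $p_0=p_1=p$.

We have shown that $\Pi_j(1)=p$ and $\Pi_j(u^{-1})=u^{-1}p\pre p$. Hence $\varphi(u^{\pm1}p)\geq j$. If $\varphi(x)=0$, choose $j\geq0$ with $1\pre x\Delta^j$. Then $p\pre x\Delta^j$, so $\varphi(u^{\pm1}x)\geq0$. It follows that $\varphi(u^{\pm1}x)\geq\varphi(x)$ for all $x$, that is, $\varphi^u=\varphi$.
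\end{proof}

\begin{corollary}\label{C:disjoint}
Let $e$ be an indicator and let $u$ be ascending.
\begin{enumerate}[\quad\upshape(a)]
\item If $e\neq1$, then $u$ is neutral for $\varphi_e$ if and only if $e\perp u$.
\item Let $w$ be an ascending element commuting with $u$, with $\car u\subseteq\car w$. If $e\perp w$, then $e\perp u$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The equivalence is clear when $u$ and $e$ commute, so we must show that a neutral $u$ commutes with $e$. Write $e\bar e=\Delta^{2m}$. For $\varphi_e$ we have $\Pi_{2mn}(1)=1\vee\bar e^{\,-L}\Delta^{2mn}y$ for large $L$. By Proposition~\ref{P:flat}(c) this is at bounded distance from $e^n$, for $n\geq0$. Some power $u^k$ preserves $\varphi_e$, so $u^k\Pi_j(1)=\Pi_j(u^k)$ is at bounded distance from $\Pi_j(1)$. Thus $e^{-n}u^ke^n$ takes finitely many values, and $u$ commutes with $e$ by Lemma~\ref{L:roots}.

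(b) Assume $e\neq1$. Then $w$ is neutral for $\varphi_e$, hence so is $u$, as one sees in a flat containing $u$ and $w$. Apply (a).
\end{proof}

For an indicator $u\neq1$ define $\kappa_u(\varphi)=\sup_{k\geq0}\varphi(\bar u^{\,k})\in\Z\cup\{\infty\}$. In a flat containing $u$,
\begin{equation}\label{E:kappa}
\kappa_u(\varphi)=\min_{i\in\car u}a_i+O(1).
\end{equation}
So $\kappa_u(\varphi)=\infty$ exactly when $u$ is neutral. One may think of $-\kappa_u(\varphi)$ as the logarithm of an intersection number.

\begin{lemma}\label{L:complement}
Let $u,u'\neq1$ be indicators, not necessarily commuting. There are an indicator $\varepsilon$, disjoint from $u$ and from $u'$, and a constant $C$, such that every height function satisfies
$$\min\big(\kappa_u(\varphi),\kappa_{u'}(\varphi)\big)\leq\sup_{k\geq0}\varphi(\varepsilon^k)+C.$$
\end{lemma}

\begin{proof}
Let $\Sigma$ consist of $1$, the powers of $u$ and $u'$ given by Proposition~\ref{P:invariance}, and their inverses. Put $\Psi(x)=\bigwedge_{g\in\Sigma}gx$ and $x_n=\Psi^n(1)$, so $x_n$ is the meet of all products of $n$ elements of $\Sigma$. (For one generator, a similar iteration is used in \cite{GM}.) For $g\in\Sigma$ we have $x_{n+1}\pre gx_n\pre x_{n-1}$, and $\dist(x_{n-1},x_{n+1})$ is bounded because $\Psi$ is $1$-Lipschitz. So the elements $x_n^{-1}gx_n$ take finitely many values. Hence $x_{n+\ell}=c^{-1}x_n$ for some $n,\ell\geq1$ and some $c\in G$ commuting with $\Sigma$, and then $x_{n+k\ell}=c^{-k}x_n$ for all $k\geq0$.

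From $c^{-1}x_n\pre g^{-1}x_n$ we see that $cg^{-1}$ is ascending for each $g\in\Sigma$. So $c$ is ascending, and its carrier contains that of $u$ and that of $u'$. In a flat containing $c$, let $\varepsilon$ be an indicator whose carrier is the complement of $\car c$. By Corollary~\ref{C:disjoint}(b), $\varepsilon$ is disjoint from $u$ and $u'$.

Suppose that no constant $C$ works. Then there are height functions $\varphi_m$ for which $\sup_k\varphi_m(\varepsilon^k)$ is finite, and is exceeded by both $\kappa_u(\varphi_m)$ and $\kappa_{u'}(\varphi_m)$ by at least $m$. Translating by a power of $\varepsilon$ changes $\kappa_u$ and $\kappa_{u'}$ by a bounded amount, by \eqref{E:kappa}. After such a translation and the addition of a constant, we have $\varphi_m(1)=0$ and $\varphi_m(\varepsilon^k)\leq0$ for $k\geq0$, while $\kappa_u(\varphi_m)$ and $\kappa_{u'}(\varphi_m)$ tend to $\infty$. Let $\varphi$ be the limit of a subsequence.

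In a flat containing $u$, the coefficients $a_i$ of $\varphi_m$ are uniformly bounded below, and they tend to $\infty$ on $\car u$. So $u$ is neutral for $\varphi$, and so is $u'$. Therefore $\varphi$ is $\Sigma$-invariant, it vanishes on every $x_j$, and $c$ is neutral for it. In a flat $B$ containing $c$ and $\varepsilon$ we get $O_B(\varphi)\subseteq\car\varepsilon$, so $\varphi(\varepsilon^k)\to\infty$. This is a contradiction.
\end{proof}

\section{Elements with large slopes}\label{S:large}

\begin{definition}
Let $K$ be a parabolic subgroup normalized by $\beta\in G$. We say that $\beta$ is \emph{large outside $K$} if, in a flat containing $\beta$ and $\zeta_K$, there is $i\notin\car\zeta_K$ with
$$|\chi_i(\beta)|>(2N)^N\max(\omega(\beta),1).$$
\end{definition}

Fix such $\beta$ and $K$ for this section. Since $\beta$ has at most $N$ slopes, one of the numbers $\mu=(2N)^j\max(\omega(\beta),1)$, with $0\leq j<N$, satisfies:
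\begin{equation}\label{E:gap}
\text{no slope of }\beta\text{ has absolute value in }(\mu,2N\mu].
\end{equation}
Fix this $\mu$. We first show that large positive and large negative coordinates always occur together.

\begin{lemma}\label{L:signs}
Let $J\subsetneq I$ be parabolic subgroups, so that $r=\zeta_I\zeta_J^{-1}$ is a non-trivial indicator. Let $B$ be a flat containing $\beta$ and $\zeta_K$, and let $O=O_B(\varphi_r)\setminus\car\zeta_K$. Then $\chi_i(\beta)>\mu$ for some $i\in O$ if and only if $\chi_i(\beta)<-\mu$ for some $i\in O$.
\end{lemma}

\begin{proof}
Assume $O\neq\emptyset$. Let $\pi$ and $\pi'$ be the spectral projections of $R(\bar r)$ and $R(\zeta_K)$ onto their parts of slope zero. By Proposition~\ref{P:rep}(c), applied to $\zeta_I$, $\zeta_J$ and $\zeta_K$, both have entries in $\Q(q,t)$. From the definition of $\varphi_r$ and Proposition~\ref{P:rep}(a) we get $\varphi_r(x)=v(\pi R(x))+O(1)$. Put $x=\beta^n\zeta_K^k$ and let $k\to\infty$. By Lemma~\ref{L:restriction},
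$$\min_{i\in O}\big(a_i+n\chi_i(\beta)\big)=v\big(\pi\pi'R(\beta)^n\big)+O(1)\qquad(n\in\Z).$$
Let $f$ be the monic polynomial of least degree with $\pi\pi'f(R(\beta))=0$. The right side equals $\min_\lambda nv(\lambda)+O(1)$, where $\lambda$ runs over the roots of $f$. Letting $n\to\pm\infty$, we see that the least and the greatest of the $\chi_i(\beta)$, $i\in O$, are the least and the greatest of the $v(\lambda)$.

The polynomial $f$ is defined over $\Q(q,t)$ and divides the characteristic polynomial of $R(\beta)$. By Gauss's lemma its coefficients lie in $\Q[q^{\pm1},t^{\pm1}]$, and $f(0)$ is a unit, that is, a rational multiple of some $q^at^b$. Then $b=\sum_\lambda v(\lambda)$, counting multiplicities. Setting $q=1$ shows that $|b|\leq N\omega(\beta)\leq N\mu$.

If every $v(\lambda)$ is at most $\mu$, it follows that every $v(\lambda)$ is greater than $-2N\mu$, hence at least $-\mu$ by \eqref{E:gap}. The converse is symmetric.
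\end{proof}

The elements $u^+$ and $u^-$ below play the role of a stable and an unstable lamination.

\begin{proposition}\label{P:pair}
There are a parabolic subgroup $Q\subseteq P_\beta$ with $Q\not\subseteq K$, and non-trivial indicators $u^+,u^-$ in a flat $B_0$ containing $\beta$, such that:
\begin{enumerate}[\quad\upshape(a)]
\item $P_{u^+}=P_{u^-}=Q$, and $\pm\chi_i(\beta)>1$ for $i\in\car u^\pm$.
\item Let $m$ be an atom of some flat containing $u^+$. If $m\perp u^+$ and $P_m\neq Q$, then $m\perp u^-$. The same holds with the signs exchanged.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a parabolic subgroup $Q$ \emph{heavy} if $\zeta_Q$ commutes with $\beta$ and $\zeta_K$, and $|\chi_i(\beta)|>\mu$ for some $i\in\car\zeta_Q\setminus\car\zeta_K$. By Lemma~\ref{L:indep} this can be tested in any flat containing the three elements. As $A_S$ is heavy, there is a minimal heavy subgroup $Q$. Let $B_0$ be a flat containing $\beta$, $\zeta_K$ and $\zeta_Q$, and let $u^\pm\in B_0$ be indicators with
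$$\car u^\pm=\{i\in\car\zeta_Q\setminus\car\zeta_K:\ \pm\chi_i(\beta)>\mu\}.$$
Both are non-trivial, by Lemma~\ref{L:signs} with $I=Q$ and $J=\{1\}$. By Lemma~\ref{L:carrier} they lie in $Q$ and in $P_\beta$, but not in $K$. Their closures are heavy, so they are equal to $Q$. It remains to prove (b), and by symmetry we only treat the first assertion.

Let $B$ be the flat in question. It contains $\zeta_Q$, since $Q=P_{u^+}$. If $m\perp\zeta_Q$, then $m\perp u^-$ by Corollary~\ref{C:disjoint}(b). Otherwise $m\in Q$, because $m$ is an atom, and $I=P_m$ is a proper subgroup of $Q$ with $\zeta_I\in B$. Let $w\in B$ be an indicator with carrier $\car u^+\cap\car\zeta_I$, and let $J=P_w\subseteq I$.

Suppose first that $J=I$. Let $g\in G$ commute with $u^+$. Then $gmg^{-1}\perp u^+$, so $gmg^{-1}$ commutes with $w$ by Corollary~\ref{C:disjoint}(b). The closures of these two elements are $gIg^{-1}$ and $I$, so $gIg^{-1}=I$ by Lemma~\ref{L:noncrossing}(a). This applies to $g=\beta$ and $g=\zeta_K$. Hence some flat contains $\beta$, $\zeta_K$, $u^+$ and $\zeta_I$. There, by Lemma~\ref{L:indep}, $\car u^+$ meets $\car\zeta_I$, misses $\car\zeta_K$, and consists of coordinates with $\chi_i(\beta)>\mu$. So $I$ is heavy, against the minimality of $Q$.

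Therefore $J\subsetneq I$. Let $r=\zeta_I\zeta_J^{-1}\in B$. Its carrier contains $\car m$, since $m\notin J$, and $r$ is disjoint from $u^+$ and from $\bar\zeta_Q$. So these last two elements are neutral for $\varphi_r$, which means that
$$O_{B_0}(\varphi_r)\subseteq\car\zeta_Q\setminus\car u^+.$$
By Lemma~\ref{L:signs}, $O_{B_0}(\varphi_r)$ also misses $\car u^-$. Now Corollary~\ref{C:disjoint}(a) gives $u^-\perp r$, and Corollary~\ref{C:disjoint}(b) gives $u^-\perp m$.
\end{proof}

We can now play ping-pong. Given $\alpha_1,\dots,\alpha_k\in G$, write $\beta_j=\alpha_j\beta\alpha_j^{-1}$, and define $Q_j$ and $u_j^\pm$ in the same way.

\begin{proposition}\label{P:pingpong}
Suppose that $Q_1,\dots,Q_k$ are pairwise distinct. There is $n\geq1$ with the following property. Let
$$\gamma=\beta_{j_1}^{n_1}\cdots\beta_{j_L}^{n_L},$$
where $L\geq2$, all $|n_l|\geq n$, and $j_l\neq j_{l+1}$ for every $l$ modulo $L$. Let $g_l$ be the product of the first $l$ factors. Then $g_lQ_{j_l}g_l^{-1}\subseteq P_\gamma$ for every $l$.
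\end{proposition}

\begin{proof}
Write $\kappa_j^\pm$ for $\kappa_{u_j^\pm}$. For $j\neq j'$, let $\nu_{jj'}$ be the minimum of the four functions $\kappa_j^\pm,\kappa_{j'}^\pm$.

\medskip\noindent{\bf Claim:} There is $C$ such that, for all $j\neq j'$, all signs $\sigma,\sigma'$ and all height functions $\varphi$,
\begin{equation}\label{E:corner}
\min\big(\kappa_j^\sigma(\varphi),\kappa_{j'}^{\sigma'}(\varphi)\big)\leq\nu_{jj'}(\varphi)+C.
\end{equation}

Let $\varepsilon$ be given by Lemma~\ref{L:complement} for $u=u_j^\sigma$ and $u'=u_{j'}^{\sigma'}$. In a flat containing $\varepsilon$ and $u$, let $m$ be an atom with $\car m\subseteq\car\varepsilon$. Then $m\perp u$, and also $m\perp u'$ by Corollary~\ref{C:disjoint}(b). As $m$ commutes with $u'$, the equality $P_m=Q_j$ would imply $Q_j=Q_{j'}$ by Lemma~\ref{L:noncrossing}(a). So $P_m\neq Q_j$, and $m\perp u_j^{-\sigma}$ by Proposition~\ref{P:pair}(b). A power of $\varepsilon$ is a product of such atoms, so $\varepsilon\perp u_j^{-\sigma}$. Similarly $\varepsilon\perp u_{j'}^{-\sigma'}$.

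Thus $\varepsilon$ is disjoint from all four indicators. By Lemma~\ref{L:restriction} and \eqref{E:kappa}, $\sup_{i\geq0}\varphi(\varepsilon^i)\leq\nu_{jj'}(\varphi)+O(1)$, and Lemma~\ref{L:complement} proves the claim.
\medskip

Next, \eqref{E:kappa} and Proposition~\ref{P:pair}(a) show, after enlarging $C$, that
\begin{equation}\label{E:shift}
\kappa_j^{-\sigma}\big(\varphi^{\beta_j^{\sigma p}}\big)\leq\kappa_j^{-\sigma}(\varphi)-p+C\qquad(p\geq0).
\end{equation}
Take $n>2C$.

We may assume that $P_\gamma=yA_Xy^{-1}$ is proper, so that $e=\bar\zeta_{P_\gamma}\neq1$. Let $\varphi=\varphi_e$, defined using this $y$. Then $\varphi(x)=\max\{\inf(a^{-1}x):a\in yA_X\}$, so $\varphi^\gamma=\varphi$. The functions $\varphi_l=\varphi^{g_l}$ and the numbers $\nu_l=\nu_{j_lj_{l+1}}(\varphi_l)$ can therefore be indexed modulo $L$.

We obtain $\varphi_{l+1}$ from $\varphi_l$ by translating by $\beta_{j_{l+1}}^{n_{l+1}}$, and $\varphi_{l-1}$ by translating by $\beta_{j_l}^{-n_l}$. By \eqref{E:shift} there are signs $\sigma,\sigma'$ with
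$$\nu_{l-1}\leq\kappa_{j_l}^\sigma(\varphi_l)-n+C,\qquad \nu_{l+1}\leq\kappa_{j_{l+1}}^{\sigma'}(\varphi_l)-n+C.$$
If $\nu_l$ is finite, \eqref{E:corner} gives $\min(\nu_{l-1},\nu_{l+1})<\nu_l$. This is impossible for the smallest $\nu_l$, so all of them are infinite.

Hence $u=g_lu_{j_l}^+g_l^{-1}$ is neutral for $\varphi_e$. By Corollary~\ref{C:disjoint}(a) and Lemma~\ref{L:carrier}, $u\in P_\gamma$. As $P_u=g_lQ_{j_l}g_l^{-1}$, the result follows.
\end{proof}

\section{Parabolic closure of a subgroup}\label{S:proof}

We first need a supply of large elements.

\begin{lemma}\label{L:choice}
Let $H$ be a subgroup of $G$, and let $K_1,\dots,K_m$ be parabolic subgroups normalized by $H$, none of which contains $H$. There is $\beta\in H$ which lies in no $K_i$, and which is large outside $K_i$ whenever $[H,H]\not\subseteq K_i$.
\end{lemma}

\begin{proof}
Let $E=\{i:[H,H]\not\subseteq K_i\}$. By Theorem~\ref{T:known}(b), if $K_i$ does not contain a subgroup, then it meets that subgroup in infinite index. No group is a finite union of subgroups of infinite index \cite{Neu}. So there is $g\in H$ outside all the $K_i$, and there is $b\in[H,H]$ outside all the $K_i$ with $i\in E$.

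For $i\in E$, let $U_i$ be the subspace on which $R(\zeta_{K_i})$ has slope zero. It is $H$-invariant. The slopes on $U_i$ of an element of $H$ are convex combinations of its coordinates outside $\car\zeta_{K_i}$, and they include these coordinates. So $b$ has a nonzero slope on $U_i$, by Lemma~\ref{L:carrier}. Its determinant on $U_i$ is $1$, so its least slope $\lambda_i$ on $U_i$ is negative. Let $\pi_i$ be the projection of $U_i$ onto the part where $b$ has slope $\lambda_i$.

The sequence $p\mapsto\prod_{i\in E}\tr(R(g^p)\pi_i)$ satisfies a linear recurrence with nonzero roots, and it is nonzero at $p=0$. So it is nonzero for some $p\geq1$, and we replace $g$ with $g^p$. Now put
$$F_i(n)=t^{-n\lambda_i}\tr\big(R(gb^n)\pi_i\big),\qquad F(n)=\prod_{i\in E}F_i(n).$$
Each $v(F_i(n))$ is bounded below. The sequence $F$ is not zero, and it satisfies a linear recurrence, of order $M$ say, whose roots have valuation $0$. Hence the least valuation of $M$ consecutive terms is constant and finite. So there are infinitely many $n>0$ along which $v(F(n))$, and with it every $v(F_i(n))$, is bounded.

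For large such $n$, the trace of $R(gb^n)$ on $U_i$ has valuation $n\lambda_i+O(1)$, so $gb^n$ has a slope on $U_i$ which is at most this number. As $\omega(gb^n)=\omega(g)$, the element $\beta=gb^n$ is eventually large outside $K_i$ for all $i\in E$, and in particular it lies in none of these $K_i$. For $i\notin E$ we have $b\in K_i$, so $\beta\notin K_i$.
\end{proof}

\begin{proposition}\label{P:step}
Let $A_S=A_1\times\dots\times A_m$ be the decomposition into irreducible factors, with $m\geq1$, and let $H$ be a subgroup of $G$ with $P_H=A_S$. There is a non-trivial $\beta\in H$ such that, for each $i$, one of the following holds:
\begin{enumerate}[\quad\upshape(a)]
\item $A_i\subseteq P_\beta$.
\item There is a subgroup $H'\subseteq H$ with $P_{H'}=A_S$, such that $A_i\subseteq P_\gamma$ for every non-trivial $\gamma\in H'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K_i$ be maximal among the proper parabolic subgroups which are normalized by $H$ and contain $\prod_{j\neq i}A_j$. For a parabolic subgroup $P$, let $P^*$ be the join of its conjugates under $H$. By maximality,
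\begin{equation}\label{E:max}
P\not\subseteq K_i\ \Longrightarrow\ P^*\vee K_i=A_S.
\end{equation}
Moreover, $\zeta_{K_i}$ commutes with $H$, so it normalizes $P_\gamma$ and $P_\gamma^*$ for every $\gamma\in H$. If $P$ is either of these two subgroups, Lemma~\ref{L:noncrossing}(b) gives
\begin{equation}\label{E:full}
P\vee K_i=A_S\ \Longrightarrow\ A_i\subseteq P.
\end{equation}

Take $\beta$ as in Lemma~\ref{L:choice}. By \eqref{E:max} and \eqref{E:full} for all $i$, we have $P_\beta^*=A_S$. Fix $i$, and suppose that (a) fails. By \eqref{E:full}, $P_\beta\vee K_i\neq A_S$. Then $[H,H]\not\subseteq K_i$, as otherwise $P_\beta\vee K_i$ would contain all conjugates of $\beta$ under $H$. So $\beta$ is large outside $K_i$. Let $Q$ be given by Proposition~\ref{P:pair}. We have $Q^*\vee K_i=A_S$ by \eqref{E:max}, while $Q\subseteq P_\beta$. Hence $Q^*\neq Q$, and the normalizer $H_Q$ of $Q$ in $H$ is a proper subgroup. Its index is infinite by Lemma~\ref{L:roots}.

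\medskip\noindent{\bf Claim:} There are $\alpha_1,\dots,\alpha_k\in H$ such that the subgroups $Q_j=\alpha_jQ\alpha_j^{-1}$ are pairwise distinct, their join is $Q^*$, and the closures of the elements $\beta_j=\alpha_j\beta\alpha_j^{-1}$ have join $A_S$.

Let $P$ be $Q$ or $P_\beta$. For a finite union $E$ of left cosets of $H_Q$, let $J(E)$ be the join of the $\alpha P\alpha^{-1}$ with $\alpha\in H\setminus E$. It decreases as $E$ grows, so there is a least $J(E)$. This least subgroup is normalized by $H$ and contains a conjugate of $P$ under $H$, so it equals $P^*$. Thus $J(E)=P^*$ for every $E$. We can therefore choose the $\alpha_j$ one at a time, in new cosets, each one enlarging one of the two joins. This proves the claim.
\medskip

Let $n$ be given by Proposition~\ref{P:pingpong}. Let $F$ be the free group on $x_1,\dots,x_k$, and define $\theta\colon F\to H$ by $\theta(x_j)=\beta_j^n$. In the Cayley tree of $F$, label the edge from $g$ to $gx_j$ with $\theta(g)Q_j\theta(g)^{-1}$. Note that $\beta_j$ normalizes $Q_j$. So Proposition~\ref{P:pingpong} says that, if $f\in F$ is not conjugate to a power of a generator, then $P_{\theta(f)}$ contains the labels of all edges of the axis of $f$.

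Choose a segment $W$ in the tree for which the join of the labels is maximal, and let $g$ be one of its ends. Every edge at $g$ either belongs to $W$ or prolongs it. So this join contains $\theta(g)Q_j\theta(g)^{-1}$ for all $j$, and it is equal to $Q^*$. The same is then true of every translate of $W$. As $Q^*\neq Q$, the segment involves at least two generators. By \eqref{E:full}, we have $A_i\subseteq P_{\theta(f)}$ whenever the axis of $f$ contains a translate of $W$.

Finally, choose a generating set $y_0,\dots,y_k$ of $F$ consisting of pairwise non-commuting elements whose axes contain translates of $W$. For instance, take $y_j=y_0x_j$ for $j\geq1$, where $y_0$ is a cyclically reduced word containing $x_1^2$ and the word read along $W$, and beginning and ending with $x_2^2$. Translates of these finitely many axes either coincide or overlap in a segment of bounded length, and the axes themselves are distinct. So, for large $M$, the usual ping-pong argument in a tree shows that the axis of each non-trivial element of $F'=\langle y_0^M,\dots,y_k^M\rangle$ follows a translate of one of these axes for long enough to contain a translate of $W$.

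Put $H'=\theta(F')$. Then $A_i\subseteq P_\gamma$ for all non-trivial $\gamma\in H'$. As $P_{H'}$ is closed under roots, it contains every $\theta(y_j)$, hence every $\beta_j^n$, hence every $\beta_j$. So $P_{H'}=A_S$, and (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We may assume that $H$ is non-trivial. By Theorem~\ref{T:known}(d) we can conjugate $P_H$ to a standard subgroup and work inside it, so we assume that $P_H=A_S$. By Theorem~\ref{T:known}(b), also $P_{H\cap G}=A_S$.

Among the subgroups $H_0\subseteq H\cap G$ with $P_{H_0}=A_S$, choose one maximizing the number of indices $i$ such that $A_i\subseteq P_\gamma$ for every non-trivial $\gamma\in H_0$. This property of an index passes to subgroups. Apply Proposition~\ref{P:step} to $H_0$. If $A_i\not\subseteq P_\beta$, then $i$ is not such an index for $H_0$, but it is one for $H'$, which contradicts our choice. Hence $P_\beta=A_S=P_H$.
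\end{proof}

\section{Unions of parabolic subgroups}\label{S:unions}

\begin{proof}[Proof of Corollaries~\ref{C:union} and~\ref{C:local}]
Let $H$ be contained in the union of $\mathcal F$, and take $\alpha\in H$ with $H\subseteq P_\alpha$. A member of $\mathcal F$ containing $\alpha$ contains $P_\alpha$, hence $H$.

For Corollary~\ref{C:local}(a), let $\mathcal F$ consist of the conjugates of $A_X$. The vertices of the spherical Deligne complex are the cosets $gA_{S\setminus\{s\}}$, so (b) follows by letting $\mathcal F$ consist of their stabilizers.
\end{proof}

Conversely, Corollary~\ref{C:union} for the family $\{P_\alpha:\alpha\in H\}$ gives back Theorem~\ref{T:main}. We end with a family of groups that are not of spherical type.

\begin{corollary}
Theorem~\ref{T:main} and Corollary~\ref{C:union} also hold in the Artin--Tits group of type $\widetilde A_{n-1}$, for $n\geq3$.
\end{corollary}

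\begin{proof}
We use the same embedding as \cite{CGP}. By \cite{KP}, the group of type $B_n$ is the semidirect product of the group of type $\widetilde A_{n-1}$ with an infinite cyclic group which rotates its $n$ generators, and $n-1$ consecutive ones among these are standard generators in type $B_n$. So every proper parabolic subgroup in type $\widetilde A_{n-1}$ is parabolic in type $B_n$. Given a subgroup $H$, apply Theorem~\ref{T:main} in type $B_n$. We get $\alpha\in H$ such that every parabolic subgroup in type $\widetilde A_{n-1}$ containing $\alpha$ contains $H$.
\end{proof}

Our argument relies on a Garside lattice with finite intervals, and on a linear representation that detects its order. We have no substitute for these in general. Since parabolic closures exist in every Artin--Tits group \cite{OAI}, it is nevertheless natural to expect the following.

\begin{conjecture}
Every subgroup $H$ of an Artin--Tits group of finite rank contains an element $\alpha$ with $P_\alpha=P_H$.
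\end{conjecture}

\end{document}
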